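\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\title[Formation of vacuum in planar magnetohydrodynamics]
{Finite time formation of vacuum in the planar compressible magnetohydrodynamic equations with degenerate viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous, resistive and heat conducting planar compressible magnetohydrodynamic equations between two fixed walls, in a constant applied magnetic field with nonzero tangential part. The viscosities are proportional to $\rho^\alpha$. For every $0<\alpha<2$ we prove that smooth initial data with strictly positive density can develop vacuum at a finite time $T_*$, with
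\[
\rho(x,t)\asymp (T_*-t+x)^{2/\alpha}.
\]
There is no external force, and the singularity is stable under perturbation of the data. It is produced by the Lorentz force through the collapse of a Hartmann layer. Thus, in contrast with the Navier--Stokes equations, an arbitrarily small exponent $\alpha>0$ destroys global strong solvability for large data.
\end{abstract}

\maketitle

\section{Introduction}

Consider an electrically conducting gas between two parallel plates, whose state depends only on time and on the coordinate $x\in\Omega:=(0,1)$ normal to the plates. With the normal magnetic field scaled to one, its motion obeys the planar magnetohydrodynamic (MHD) equations
\begin{align}
&\rho_t+(\rho u)_x=0,\label{a1}\\
&(\rho u)_t+\Big(\rho u^2+P+\frac12|\bb|^2\Big)_x=(\lambda\rho^\alpha u_x)_x,\label{a2}\\
&(\rho\w)_t+(\rho u\w-\bb)_x=(\mu\rho^\alpha\w_x)_x,\label{a3}\\
&\bb_t+(u\bb-\w)_x=\nu\bb_{xx},\label{a4}\\
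&C_V\big[(\rho\theta)_t+(\rho u\theta)_x\big]-(\kappa(\theta)\theta_x)_x=Q-Pu_x,\label{a5}
\end{align}
where
\[
P=R\rho\theta,\qquad Q=\lambda\rho^\alpha u_x^2+\mu\rho^\alpha|\w_x|^2+\nu|\bb_x|^2 .
\]
The unknowns are the density $\rho$, the normal velocity $u$, the tangential velocity $\w\in\mathbb R^2$, the tangential magnetic field $\bb\in\mathbb R^2$ and the temperature $\theta$. The numbers $\lambda,\mu,\nu,R,C_V$ are arbitrary positive constants, and $\kappa\in C^2(0,\infty)$ is an arbitrary positive function. When $\alpha>0$ the viscosities vanish at vacuum.

We impose the boundary and initial conditions
\begin{align}
&(u,\w,\bb-\bb_*,\theta_x)|_{\partial\Omega}=0,\label{a6}\\
&(\rho,u,\w,\bb,\theta)|_{t=0}=(\rho_0,u_0,\w_0,\bb_0,\theta_0),\label{a7}
\end{align}
with a constant vector $\bb_*\in\mathbb R^2$. They describe non-slip, thermally and electrically insulating walls at rest in the applied field $(1,\bb_*)$. The system is not driven: the energy
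\[
\int_\Omega\Big(C_V\rho\theta+\frac12\rho(u^2+|\w|^2)+\frac12|\bb-\bb_*|^2\Big)dx
\]
is conserved.

The basic question for such systems is whether large smooth data give global smooth solutions, and in particular whether vacuum can appear. For constant viscosities the theory goes back to Kazhikhov and Shelukhin \cite{KS}, who treated the Navier--Stokes equations; see also Hoff and Smoller \cite{HS} on the non-formation of vacuum. Global large solutions of planar MHD were obtained by Chen and Wang \cite{CW}, Wang \cite{W}, and Hu and Ju \cite{HJ}. Fan, Huang and Li \cite{FHL}, whose work is our starting point, solved \eqref{a1}--\eqref{a7} globally for $\alpha=0$, $\bb_*=0$ and $\kappa(\theta)\asymp1+\theta^q$, $q>0$, even when $\rho_0$ vanishes somewhere. Jiang and Zhang \cite{JZ} obtained global solutions with nonzero boundary values of the magnetic field, for an isentropic model with constant viscosity. Density dependent viscosities with a positive lower bound were treated by Huang, Shi and Sun \cite{HSS} and by Li and Liu \cite{LL}.

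For the isentropic Navier--Stokes equations a lower bound on the viscosity is not needed. Using the effective velocity of Kanel' \cite{Ka} and of Bresch and Desjardins \cite{BD}, Mellet and Vasseur \cite{MV} proved that large solutions on the line are global and free of vacuum if $\alpha<1/2$. Haspot \cite{Ha} reached $\alpha\le1$. We refer to \cite{CDNP,BH} for larger exponents and to \cite{Pe} for flows with friction. Much less is known for MHD with degenerate viscosity. Shang \cite{Sh} constructed global solutions of a model without resistivity. For the resistive system on the line and the half-line, with longitudinal viscosity $\rho^\alpha$, constant shear viscosity and homogeneous magnetic boundary conditions, Li and Wang \cite{LW} recently proved global existence provided that $\alpha$ is small in terms of the initial data.

It is natural to expect that, as for the Navier--Stokes equations, some range of positive exponents gives global solutions for all data. We show that this is false for \eqref{a1}--\eqref{a7} whenever $\bb_*\ne0$. Our main result is the following.

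\begin{Theorem}\label{th1}
Let $0<\alpha<2$, $\bb_*\neq0$, $U>0$ and $M\ge1$. There are constants $\eps_0,C>0$ with the following property. Let the initial data belong to $H^2(\Omega)$, satisfy \eqref{a6}, and have $0<\eps:=\rho_0(0)^{\alpha/2}\le\eps_0$. Assume that on $\overline\Omega$
\begin{align}
&\rho_0^{\alpha/2}\ge\eps+\frac xM,\qquad |(\rho_0^{\alpha/2})_x|\le M,\qquad |\bb_0|\le M,\qquad \frac1M\le\theta_0\le M,\label{h1}\\
&|(u_0-U,\w_0)|\le M\Big(\frac{\eps}{\eps+x}+\eps+x\Big),\label{h2}
\end{align}
and that
\begin{equation}\label{h3}
\left\{
\begin{array}{l}
(\lambda\rho_0^\alpha u_{0x})_x-\big(P_0+\frac12|\bb_0|^2\big)_x=\sqrt{\rho_0}\,g_1,\\[2pt]
(\mu\rho_0^\alpha\w_{0x})_x+\bb_{0x}=\sqrt{\rho_0}\,\mathbf g_2,\\[2pt]
\nu\bb_{0xx}-u_{0x}\bb_0+\w_{0x}=\mathbf g_3,\\[2pt]
(\kappa(\theta_0)\theta_{0x})_x+Q_0-P_0u_{0x}=\sqrt{\rho_0}\,g_4,
\end{array}\right.
\end{equation}
with $\|(g_1,\mathbf g_2,\mathbf g_3,g_4)\|_{L^2}\le M$. Then the maximal existence time $T_*$ of the strong solution of \eqref{a1}--\eqref{a7} satisfies $\eps/C\le T_*\le C\eps$, and on $\overline\Omega\times[0,T_*)$
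\begin{align}
&C^{-1}(T_*-t+x)^{2/\alpha}\le\rho(x,t)\le C(T_*-t+x)^{2/\alpha},\label{r1}\\
&\frac{C^{-1}}{T_*-t}\le u_x(0,t)\le\frac{C}{T_*-t},\label{r2}\\
&|u|+|\w|+|\bb|+\theta+\theta^{-1}\le C.\label{r3}
\end{align}
Moreover, the limit $u(x,T_*):=\lim_{t\uparrow T_*}u(x,t)$ exists for each $x>0$, and
\begin{equation}\label{r4}
\lim_{x\downarrow0}u(x,T_*)\ge U/2 .
\end{equation}
\end{Theorem}

So at time $T_*$ the density vanishes at the wall, the non-slip condition is lost, and the edge of the gas has a positive speed away from the wall. The hypotheses can be met by altering any smooth state near one wall.

\begin{Theorem}\label{th2}
Let $0<\alpha<2$, $\bb_*\ne0$ and $0<\eta<1$. Let $(\bar\rho,\bar u,\bar\w,\bar\bb,\bar\theta)\in C^\infty(\overline\Omega)$ satisfy \eqref{a6}, with $\bar\rho,\bar\theta>0$. There are initial data in $C^\infty(\overline\Omega)$, satisfying \eqref{a6} and equal to this state on $[\eta,1]$, such that
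\[
0<\rho_0\le\max\bar\rho,\qquad \|(u_0-\bar u,\w_0-\bar\w,\bb_0-\bar\bb,\theta_0-\bar\theta)\|_{L^\infty}\le\eta,
\]
and such that the solution forms vacuum in finite time as in \eqref{r1}--\eqref{r4}, for some $U>0$. The same singularity occurs for all data satisfying \eqref{a6} in an $H^2$ neighborhood of these.
\end{Theorem}

As far as we know, these are the first examples of vacuum formation from smooth positive data for the viscous and resistive planar MHD equations. Two features deserve mention. First, $\alpha$ and $|\bb_*|$ may be as small as we please, and no condition is put on the other coefficients. Second, by Theorem \ref{th2}, the singularity occurs arbitrarily close, in energy, to each constant equilibrium.

\begin{Remark}
For $\alpha\le1$ the singularity is due to the Lorentz force. If the term $\frac12|\bb|^2$ were absent from \eqref{a2}, the effective velocity $W=u+\lambda\rho^{\alpha-2}\rho_x$ would satisfy
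\[
W_t+uW_x+\lambda^{-1}R\theta\rho^{1-\alpha}(W-u)=-R\theta_x .
\]
Bounds for $u$ in $L^\infty$ and for $\theta_x$ in $L^1(0,T_*;L^\infty)$ would then bound $\rho^{\alpha-2}\rho_x$, and hence $1/\rho$ by conservation of mass. Our solutions satisfy both of these bounds, by \eqref{r3} and \eqref{c5}.
\end{Remark}

\begin{Remark}
Both theorems also hold for the isentropic system, in which $P=R\rho^\gamma$ with $\gamma\ge1$ and \eqref{a5} is dropped. One only deletes $\theta$ from the proofs. Planar solutions solve the three-dimensional MHD equations in a slab, with viscosity coefficients $\mu\rho^\alpha$ and $(\lambda-2\mu)\rho^\alpha$, so vacuum forms for those equations as well.
\end{Remark}

\begin{Remark}
The assumption $\bb_*\neq0$ is essential to our mechanism, and our initial densities, although positive, are small near the wall. We do not decide whether large solutions with a fixed $\alpha>0$ are global when $\bb_*=0$, or on the whole line.
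\end{Remark}

We describe the idea of the proof. Where the gas is rarefied, the Lorentz force dominates inertia and imposes on the gas the drift velocity of the field lines. If this drift points away from the wall, it is reconciled with the non-slip condition in a Hartmann layer \cite{Har,GP}, whose width is of order $\delta(t)=\rho(0,t)^{\alpha/2}$. Thus $u_x(0,t)\asymp1/\delta$, and \eqref{a1} gives $-\delta'\asymp1$. The layer thins the gas, the thinner gas makes the layer narrower, and $\delta$ reaches zero in finite time.

To justify this picture we must show that the drift, which is part of the solution, persists until the layer has collapsed. We must also exclude a dense film at the wall, which would shield the layer. For the first point we estimate material derivatives in the manner of Hoff \cite{Ho}. The condition \eqref{h3}, a quantitative form of the compatibility condition in \cite{CK,FHL}, bounds them initially. The estimate loses a factor $\ln(1/\delta)$, but the layer analysis gains a power of $\delta$, so the changes of the drift are summable over dyadic values of $\delta$. For the second point we integrate the equation of the effective velocity along particle paths. This shows that the Lorentz force itself maintains the profile $\rho^\alpha\asymp(\delta+x)^2$.

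We close this section with the local theory. By a strong solution on $[0,T]$ we mean a solution with $\rho,\theta>0$ on $\overline\Omega\times[0,T]$ and
\begin{align*}
&\rho\in C([0,T];H^2),\qquad (u,\w,\bb,\theta)\in C([0,T];H^2)\cap L^2(0,T;H^3),\\
&(u_t,\w_t,\bb_t,\theta_t)\in C([0,T];L^2)\cap L^2(0,T;H^1).
\end{align*}
In the absence of vacuum, the equations for $(u,\w,\bb-\bb_*,\theta)$ are uniformly parabolic with homogeneous boundary conditions. The standard iteration (see \cite{Ta,CK,FY}) gives the following.

\begin{Lemma}\label{loc}
Let the initial data belong to $H^2(\Omega)$ and satisfy \eqref{a6}, with $\rho_0,\theta_0>0$ on $\overline\Omega$. Then \eqref{a1}--\eqref{a7} has a unique strong solution on some interval $[0,T]$. The time $T>0$ depends on the data only through an upper bound for their $H^2$ norm and positive lower bounds for $\rho_0$ and $\theta_0$.
\end{Lemma}

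\section{Proof of Theorem \ref{th1}}

We write $\dot f=f_t+uf_x$ and $\dot f_x=(\dot f)_x$. Integrals without limits are over $\Omega$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Put
\[
h=\rho^\alpha,\quad V=(u,\w),\quad \Lambda=\operatorname{diag}(\lambda,\mu,\mu),\quad \mathbf i=(1,0,0),\quad A(\bb)V=u\bb-\w .
\]
The transpose of the $2\times3$ matrix $A(\bb)$ is given by $A(\bb)^T\xi=(\bb\cdot\xi,-\xi)$. The system becomes
\begin{align}
\dot h&=-\alpha hu_x,\label{b1}\\
\rho\dot V&=(h\Lambda V_x)_x-P_x\mathbf i-A(\bb)^T\bb_x,\label{b2}\\
\dot\bb&=\nu\bb_{xx}-A(\bb)V_x,\label{b3}\\
C_V\rho\dot\theta&=(\kappa\theta_x)_x+Q-Pu_x.\label{b4}
\end{align}

Let $A_*=A(\bb_*)$, and let $\bb_*^\perp$ be $\bb_*$ rotated by a right angle. The vectors
\[
\ee_0=(1,\bb_*),\qquad \ee_1=\Big(1,-\frac{\lambda\bb_*}{\mu|\bb_*|^2}\Big),\qquad \ee_2=(0,\bb_*^\perp)
\]
form a basis of $\mathbb R^3$. We have $A_*\ee_0=0$ and
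\begin{equation}\label{eig}
A_*^TA_*\ee_i=\nu k_i\Lambda\ee_i,\qquad k_0=0,\quad k_1=\frac1\nu\Big(\frac{|\bb_*|^2}\lambda+\frac1\mu\Big),\quad k_2=\frac1{\mu\nu}.
\end{equation}
Furthermore,
\[
U\mathbf i=U_0\ee_0+U_1\ee_1,\qquad U_0=\frac{\lambda U}{\lambda+\mu|\bb_*|^2}>0,\quad U_1=\frac{\mu|\bb_*|^2U}{\lambda+\mu|\bb_*|^2}>0 .
\]
We set
\begin{gather*}
\delta(t)=\sqrt{h(0,t)},\qquad z=\delta(t)+x,\qquad L(t)=\ln\frac1{\delta(t)},\\
\cE(t)=\int(\rho|\dot V|^2+|\dot\bb|^2+\rho\dot\theta^2)\,dx,\qquad
\cD(t)=\int(h|\dot V_x|^2+|\dot\bb_x|^2+\dot\theta_x^2)\,dx .
\end{gather*}

The proof is a continuity argument. Let $0\le T<T_*$, and assume that on $\overline\Omega\times[0,T]$
\begin{align}
&\delta'\le-c_0,\label{B1}\\
&|h_x|\le C_1\sqrt h,\label{B2}\\
&h\ge\tfrac12\delta^2+c_2x^2,\label{B3}\\
&\cE(t)+\int_0^t\cD\,ds\le L(t)^2.\label{B4}
\end{align}
Here
\begin{gather*}
c_0=\frac{\alpha U_1\sqrt{k_1}}8,\qquad C_1=2M+1+\frac{2\sqrt2\,\alpha k_1U_1I_\alpha}{c_0},\\
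I_\alpha=\int_0^\infty\min\{2,\tau^{-2/\alpha}\}\,d\tau ,
\end{gather*}
and $I_\alpha$ is finite because $\alpha<2$. The constant $c_2\in(0,M^{-2})$ is defined in \eqref{c2def} and does not depend on $\eps$. We shall show that all four inequalities are then strict, if $\eps$ is small.

The letters $c,C$ denote positive constants that depend only on the coefficients and on $\alpha,\bb_*,U,M,c_0,C_1,c_2$. The letter $N=N(t)$ denotes a quantity of the form $CL(t)^j$, with a fixed exponent $j$. These may change from line to line. We write $o(1)$ for a quantity that tends to zero with $\eps$, uniformly in $x,t,T$ and in the data. Since $\delta\le\eps$, we have $N\delta^\sigma=o(1)$ for each $\sigma>0$. We always take $\eps$ small.

By \eqref{B2}, $\sqrt h\le\delta+C_1x/2$. With \eqref{B3} this gives
\begin{equation}\label{hz}
cz^2\le h\le Cz^2,\qquad |h_x|\le Cz .
\end{equation}

\begin{Lemma}\label{le1}
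For $0\le s\le t\le T$ and each fixed $\sigma>0$,
\begin{align}
&\delta(s)\ge\delta(t)+c_0(t-s),\qquad \int_0^t\frac{d\tau}{\delta}\le CL(t),\label{t1}\\
&\int_t^T\big(N\delta^{\sigma-1}+\delta^{\sigma-1/2}\sqrt{\cD}\,\big)d\tau\le N(t)\delta(t)^\sigma=o(1).\label{t2}
\end{align}
\end{Lemma}

\begin{proof}
The estimates \eqref{t1} follow from \eqref{B1}. For $m\ge0$, let $\delta_m=2^{-m}\delta(t)$ and let $J_m$ be the part of $[t,T]$ on which $\delta_{m+1}\le\delta\le\delta_m$. Then $|J_m|\le\delta_m/c_0$, and $\int_{J_m}\cD\,d\tau\le(L(t)+m+1)^2$ by \eqref{B4}. By the Cauchy--Schwarz inequality, $J_m$ contributes at most $C(L(t)+m)^j\delta_m^\sigma$ to \eqref{t2}, for some fixed $j$. We sum over $m$.
\end{proof}

\begin{Lemma}\label{le2}
For almost every $t$ and all $0<\eta<1$,
\begin{equation}\label{p1}
|\dot\bb|\le\sqrt\cD,\qquad|\dot V|\le Cz^{-1/2}\sqrt\cD,\qquad
\|\dot\theta\|_{L^\infty}^2\le\eta\|\dot\theta_x\|^2+C\eta^{-1-2/\alpha}\cE .
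\end{equation}
Moreover, with $E:=\nu\bb_x-A(\bb)V$,
\begin{gather}
|\bb|\le2M,\qquad \frac1{2M}\le\theta\le2M,\label{p2}\\
|V|+|\bb_x|+|E|\le N,\qquad |E(x,t)-E(0,t)|\le N\sqrt x.\label{p3}
\end{gather}
\end{Lemma}

\begin{proof}
Both $\dot\bb$ and $\dot V$ vanish on $\partial\Omega$. Integrating from $x$ to $1$ and using $\int_x^1h^{-1}dx\le C/z$, we get the first two bounds in \eqref{p1}. For the third, given $x$, choose an interval $J\subset[\eta/4,1]$ of length $\eta/4$ whose points lie within $\eta/2$ of $x$. Compare $\dot\theta(x)$ with its mean over $J$, and use $\rho\ge c\eta^{2/\alpha}$ on $J$.

Now integrate \eqref{p1} along particle paths. By \eqref{B4} and \eqref{t2}, $\bb$ and $\theta$ change by $o(1)$, which gives \eqref{p2}. The change of $V$ is at most
\[
C\Big(\int_0^t\cD\,ds\Big)^{1/2}\Big(\int_0^t\delta^{-1}ds\Big)^{1/2}\le CL^{3/2},
\]
so $|V|\le N$. Next, test \eqref{b3} with $\bb-\bb_*$ and integrate by parts in both terms on the right. This gives
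\[
\nu\|\bb_x\|^2\le C\|\dot\bb\|+C\|V\|_{L^\infty}\|\bb_x\|,
\]
so that $\|\bb_x\|+\|E\|\le N$. By \eqref{a4}, $E_x=\dot\bb-u\bb_x$. Hence $\|E\|_{H^1}\le N$, and \eqref{p3} follows.
\end{proof}

The next lemma concerns an ordinary differential equation at a fixed time. For $i=0,1,2$, define $\varphi_i(\cdot,t)$ by
\[
(h\varphi_{ix})_x=k_i\varphi_i,\qquad\varphi_i(0)=1,\quad\varphi_i(1)=0 .
\]
We put
\[
C_3=\Big(1+\frac{C_1}2\Big)^2+k_1,\qquad a_0=\min\Big\{\frac12,\frac1\alpha-\frac12\Big\}>0 .
\]

\begin{Lemma}\label{le3}
Let $\varphi=\varphi_i$ and $k=k_i$.

{\rm(i)} We have
\[
0\le\varphi\le\min\{1,C\delta/z\},\qquad0\le-h\varphi_x\le C_3\delta,\qquad -(h\varphi_x)(0)\ge\delta\sqrt{k/2}.
\]

{\rm(ii)} There is $a\in(0,a_0]$, independent of $\eps$, $t$ and $i$, with the following property. Suppose that $f\in C^1(\overline\Omega)$, $f(0)=0$, and
\[
hf_x=s_0+k\int_0^x(f-d)\,dy+S,\qquad|f|+|d|\le K,\quad|S|\le Kz^{1+a_0},
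\]
with numbers $s_0,d,K$. Then there is a number $f^\infty$, equal to $d$ if $k>0$, such that $|f^\infty|\le CK$ and
\[
|f-f^\infty(1-\varphi)|\le CKz^a,\qquad|hf_x+f^\infty h\varphi_x|\le CKz^{1+a}.
\]
\end{Lemma}

\begin{proof}
(i) The maximum principle gives
\[
0\le\varphi\le\varphi_0=\frac{\int_x^1h^{-1}dy}{\int_0^1h^{-1}dy}\le\min\{1,C\delta/z\}.
\]
The function $-h\varphi_x$ is nonincreasing, and it is nonnegative at $x=1$. Its value at $x=0$ equals $\int(h\varphi_x^2+k\varphi^2)dx$, and $\varphi$ minimizes this integral among functions with the same boundary values. The competitor $(1-x/\delta)_+$ gives the upper bound $C_3\delta$, since $k\le k_1$. As $h\ge\delta^2/2$, the integral is at least $2\delta\sqrt{k/2}\int|\varphi\varphi_x|dx=\delta\sqrt{k/2}$.

(ii) Let $r=\int_0^xS/h\,dy$, so that $|r|\le CKz^{a_0}$. If $k=0$, then $f-r$ is a multiple of $1-\varphi$, and we take $f^\infty=f(1)-r(1)$.

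If $k>0$, the function $g=f-r-d(1-\varphi)$ satisfies
\[
(hg_x)_x=k(g+r),\qquad g(0)=0,\qquad|g(1)|\le CK .
\]
By \eqref{hz}, we can fix $a\in(0,a_0]$ so small that
\[
(h(z^a)_x)_x\le ah_xz^{a-1}\le\frac k2z^a .
\]
Comparison with $\pm CKz^a$ gives $|g|\le CKz^a$, and therefore $|(hg_x)_x|\le CKz^a$. Each $x$ lies in a subinterval of $\overline\Omega$ of length $z(x)/4$, on which $z$ is comparable to $z(x)$. By the mean value theorem, $|g_x|\le CKz^{a-1}$ at some point of this subinterval. Integrating $(hg_x)_x$ from that point to $x$ gives $|hg_x|\le CKz^{1+a}$.
\end{proof}

We can now identify the Hartmann layer and show that the velocity just outside it hardly changes.

\begin{Lemma}\label{le4}
There is a vector $V^\infty(t)=\sum_{i=0}^2f_i^\infty(t)\ee_i$ such that
\begin{align}
V&=\sum_if_i^\infty(1-\varphi_i)\ee_i+O(Nz^a),\label{l1}\\
hV_x&=-\sum_if_i^\infty h\varphi_{ix}\ee_i+O(Nz^{1+a}),\label{l2}\\
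\nu\bb_x&=-\sum_if_i^\infty\varphi_iA_*\ee_i+O(Nz^a).\label{l3}
\end{align}
For $0\le s\le t\le T$ it satisfies
\begin{equation}\label{l4}
|V^\infty(t)-V^\infty(s)|\le N(s)\delta(s)^{a/2},\qquad V^\infty(t)=U\mathbf i+o(1).
\end{equation}
\end{Lemma}

\begin{proof}
The matrix $A_*$ maps the span of $\ee_1,\ee_2$ bijectively onto $\mathbb R^2$. Hence there is $\mathbf d(t)=d_1\ee_1+d_2\ee_2$ with $A_*\mathbf d=-E(0,t)$ and $|\mathbf d|\le N$. By \eqref{p3}, $|\bb-\bb_*|\le Nx$, and
\begin{equation}\label{ohm}
\nu\bb_x=A_*(V-\mathbf d)+O(N\sqrt x).
\end{equation}
Consequently,
\[
A(\bb)^T\bb_x=\nu^{-1}A_*^TA_*(V-\mathbf d)+O(N\sqrt x).
\]
We also have
\[
\Big|\int_0^x\rho\dot V\,dy\Big|\le Cz^{1/\alpha+1/2}\sqrt\cE\le Nz^{1+a_0},\qquad P\le Cz^{2/\alpha}\le Cz^{1+a_0}.
\]
Integration of \eqref{b2} over $(0,x)$ thus yields
\[
hV_x=(hV_x)(0,t)+\nu^{-1}\Lambda^{-1}A_*^TA_*\int_0^x(V-\mathbf d)\,dy+O(Nz^{1+a_0}).
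\]
Write $V=\sum f_i\ee_i$. By \eqref{eig}, Lemma \ref{le3}(ii) applies to each $f_i$ with $K=N$ and $d=d_i$, where $d_0=0$. This gives \eqref{l1}, \eqref{l2}, $|V^\infty|\le N$ and $A_*V^\infty=A_*\mathbf d$. Then \eqref{l3} follows from \eqref{ohm}. In particular,
\begin{equation}\label{l5}
|V-V^\infty|\le N(\delta/z+z^a).
\end{equation}

To prove \eqref{l4}, suppose first that $\delta(t)\ge\delta(s)/2$, and write $\delta=\delta(s)$. Then $t-s\le C\delta$. The particle located at $x=\sqrt\delta$ at time $s$ moves by at most $N\delta$ during $[s,t]$, so it stays in $[\sqrt\delta/2,2\sqrt\delta]$. By \eqref{p1} and \eqref{B4}, its velocity changes by at most
\[
C\delta^{-1/4}\int_s^t\sqrt\cD\,d\tau\le N\delta^{1/4}.
\]
By \eqref{l5}, this velocity differs from $V^\infty$ by at most $N\delta^{a/2}$ at both times. Since $a\le1/2$, the first estimate in \eqref{l4} holds in this case. The general case follows by summing over dyadic values of $\delta$, as in Lemma \ref{le1}. Finally, \eqref{h2} and \eqref{l5} at $x=\sqrt\eps$, $t=0$ give $V^\infty(0)=U\mathbf i+o(1)$.
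\end{proof}

Let $\Phi:=-\bb\cdot\bb_x-P_x$ denote the non-viscous force in \eqref{a2}.

\begin{Lemma}\label{le5}
We have
\begin{align}
&-C\le\delta'<-c_0,\label{c1}\\
&|u|\le2U+Nz^a,\qquad |V|+z|V_x|+|\bb_x|\le C+Nz^a,\label{c2}\\
&u_x\ge-Nz^{a-1},\label{c3}\\
&\Phi=\lambda k_1f_1^\infty\varphi_1+O(Nz^a),\qquad U_1/2\le f_1^\infty\le2U_1,\label{c4}\\
&|\theta_x|\le N\sqrt x.\label{c5}
\end{align}
\end{Lemma}

\begin{proof}
By \eqref{l4}, $U_i/2\le f_i^\infty\le2U_i$ for $i=0,1$, and $|f_2^\infty|\le1$. The first components of $\ee_0,\ee_1,\ee_2$ are $1,1,0$. Hence \eqref{c2} and \eqref{c3} follow from Lemmas \ref{le3}(i) and \ref{le4}. The same lemmas give
\[
\Big(\frac{U_1}2\sqrt{k_1/2}-o(1)\Big)\delta\le(hu_x)(0,t)\le C\delta .
\]
By \eqref{b1}, $2\delta\delta'=-\alpha(hu_x)(0,t)$. Since $4\sqrt2<8$, this proves \eqref{c1}.

We have $Q+P|u_x|\le N$, because $P\le Cz$. Integrating \eqref{b4} over $(0,x)$ and using $\theta_x(0,t)=0$, \eqref{B4} and \eqref{p2}, we obtain \eqref{c5}. It follows that
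\[
|P_x|\le C\rho\big(|h_x|/h+|\theta_x|\big)\le Nz^{2/\alpha-1}\le Nz^a .
\]
Finally, $\bb_*\cdot A_*\ee_1=\lambda\nu k_1$, while $\bb_*\cdot A_*\ee_i=0$ for $i=0,2$. So \eqref{l3} and $|\bb-\bb_*|\le Nx$ give \eqref{c4}.
\end{proof}

This improves \eqref{B1}. We turn to \eqref{B4}. Here it matters that the leading terms in \eqref{c2} carry no logarithm.

\begin{Lemma}\label{le6}
For $0\le t\le T$,
\[
\cE(t)+\int_0^t\cD\,ds\le CL(t)<L(t)^2 .
\]
\end{Lemma}

\begin{proof}
By \eqref{c2} and \eqref{c5},
\begin{equation}\label{e1}
\int u_x^2\,(1+Q+\theta_x^2)\,dx\le\int\frac{C+Nz^a}{z^2}\,dx\le\frac C\delta+N\delta^{a-1}\le\frac C\delta .
\end{equation}
Since $\rho\le Cz$, we also have
\begin{equation}\label{e2}
\int(|u_x|+\rho u_x^2)\,dx\le N\le C/\delta .
\end{equation}

The operator $f\mapsto\dot f+u_xf$ sends $\rho g$ to $\rho\dot g$ and $g_x$ to $\dot g_x$. Applied to \eqref{b2}--\eqref{b4}, it gives
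\begin{align}
&\rho\ddot V=\big(h\Lambda\dot V_x-(1+\alpha)u_xh\Lambda V_x-\dot P\,\mathbf i-A(\bb)^T\dot\bb\big)_x,\label{e3}\\
&\ddot\bb+2u_x\dot\bb+A(\bb)\dot V_x=\nu(\dot\bb_x-u_x\bb_x)_x,\label{e4}\\
&C_V\rho\ddot\theta=\big(\kappa\dot\theta_x+\kappa'\dot\theta\theta_x-\kappa u_x\theta_x\big)_x+G,\label{e5}
\end{align}
where
\[
\dot P=R\rho\dot\theta-Pu_x,\qquad G=\dot Q+u_xQ-\dot Pu_x-P\dot u_x .
\]
These equations hold in the weak sense, with zero boundary values for $\dot V,\dot\bb$ and zero boundary flux in \eqref{e5}. For a strong solution, $\dot V,\dot\bb,\dot\theta$ belong to $C([0,T];L^2)\cap L^2(0,T;H^1)$, so they are admissible test functions.

Test \eqref{e3} with $\dot V$ and \eqref{e4} with $\dot\bb$, and add. The terms containing $A(\bb)$ cancel, and we get
\begin{align*}
&\frac12\frac d{dt}\int(\rho|\dot V|^2+|\dot\bb|^2)dx+\int(h\Lambda\dot V_x\cdot\dot V_x+\nu|\dot\bb_x|^2)dx\\
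&\quad=\int\Big((1+\alpha)u_xh\Lambda V_x\cdot\dot V_x+\nu u_x\bb_x\cdot\dot\bb_x+\dot P\dot u_x-\frac32u_x|\dot\bb|^2\Big)dx .
\end{align*}
Let $\cD_1=\int(h|\dot V_x|^2+|\dot\bb_x|^2)dx$. By \eqref{e1}, the first two terms on the right are at most $C\sqrt{\cD_1/\delta}$. For the third, $\rho^2/h\le C$ gives
\[
\int\frac{\dot P^2}h\,dx\le C\|\dot\theta\|_{L^\infty}^2+\frac C\delta .
\]
By \eqref{e2}, the fourth is at most $N\|\dot\bb\|_{L^\infty}^2\le N\|\dot\bb\|\|\dot\bb_x\|\le N\sqrt{\cD_1}$. Therefore
\begin{equation}\label{e6}
\frac d{dt}\int(\rho|\dot V|^2+|\dot\bb|^2)dx+c\cD_1\le\frac C\delta+C\|\dot\theta\|_{L^\infty}^2 .
\end{equation}

Next, we have
\[
|\dot Q|\le C\sqrt Q\,(\sqrt h|\dot V_x|+|\dot\bb_x|)+C|u_x|Q .
\]
Together with $Q\le N$, $P\le C\sqrt h$, \eqref{B4} and \eqref{e2}, this shows that $\|G\|_{L^1}\le N(1+\sqrt{\cD_1})$. Testing \eqref{e5} with $\dot\theta$ and using \eqref{c5} and \eqref{e1}, we find
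\begin{equation}\label{e7}
\frac d{dt}\int\rho\dot\theta^2dx+c\|\dot\theta_x\|^2\le\frac C\delta+N\|\dot\theta\|_{L^\infty}^2+N\sqrt{\cD_1}\,\|\dot\theta\|_{L^\infty}.
\end{equation}
By Young's inequality, the sum of \eqref{e6} and \eqref{e7} gives
\[
\cE'+c\cD\le\frac C\delta+N\|\dot\theta\|_{L^\infty}^2 .
\]
We apply the last bound in \eqref{p1} with $\eta=c/(2N)$. The remainder is a power of $L$, by \eqref{B4}, and so it is at most $C/\delta$. Thus $\cE'+\frac c2\cD\le C/\delta$. Since $\cE(0)\le C$ by \eqref{h3}, the lemma follows from \eqref{t1}.
\end{proof}

It remains to recover the density profile. In the next three lemmas we fix a particle path $X(s)$, with $X'=u(X,s)$. We abbreviate $f(X(s),s)$ to $f(s)$, so that $z(s)=\delta(s)+X(s)$.

\begin{Lemma}\label{le7}
For $0\le s\le t\le T$,
\begin{align}
&\rho(t)\le(1+o(1))\rho(s),\label{q1}\\
&cz(t)\le z(s)\le2z(t)+C(t-s),\label{q2}\\
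&\rho(t)\,|u(t)-u(0)|=o(1)z(t).\label{q3}
\end{align}
\end{Lemma}

\begin{proof}
By \eqref{c3}, $\frac d{ds}\ln\rho(s)=-u_x\le N\delta^{a-1}$, and the integral of the right side is $o(1)$ by \eqref{t2}. This gives \eqref{q1} and, by \eqref{hz}, the lower bound in \eqref{q2}. By \eqref{c1} and \eqref{c2}, $|z'(s)|\le C+N\delta^{a-1}z$. Gronwall's inequality then gives the upper bound in \eqref{q2}. Finally, $\rho(t)\le Cz(t)^{1+a}$, and \eqref{p1}, \eqref{q2} and \eqref{t2} yield
\[
|u(t)-u(0)|\le Cz(t)^{-a}\int_0^t\delta^{a-1/2}\sqrt\cD\,ds=o(1)z(t)^{-a}.\qedhere
\]
\end{proof}

By \eqref{b1} and \eqref{a2}, the effective velocity satisfies
\begin{equation}\label{W}
\rho\dot W=\Phi,\qquad W=u+\frac\lambda\alpha\frac{h_x}\rho .
\end{equation}

\begin{Lemma}\label{le8}
We have $|h_x|\le(C_1-\frac12)\sqrt h$ on $\overline\Omega\times[0,T]$.
\end{Lemma}

\begin{proof}
Integration of \eqref{W} along the path gives
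\[
h_x(t)=\frac{\rho(t)}{\rho(0)}h_x(0)-\frac\alpha\lambda\rho(t)\big(u(t)-u(0)\big)+\frac\alpha\lambda\int_0^t\frac{\rho(t)}{\rho(s)}\Phi(s)\,ds .
\]
By \eqref{h1} and \eqref{q1}, the modulus of the first term is at most
\[
2M\Big(\frac{h(t)}{h(0)}\Big)^{1/\alpha-1/2}\sqrt{h(t)}\le(2M+o(1))\sqrt{h(t)}.
\]
The second term is $o(1)\sqrt{h(t)}$ by \eqref{q3}.

In the third term, $|\Phi|\le2\lambda k_1U_1+Nz^a$ by \eqref{c4}. Since $h(s)\ge\delta(s)^2/2\ge c_0^2(t-s)^2/2$, we have
\[
\int_0^t\frac{\rho(t)}{\rho(s)}\,ds\le\int_0^\infty\min\Big\{2,\Big(\frac{2h(t)}{c_0^2\tau^2}\Big)^{1/\alpha}\Big\}d\tau=\frac{\sqrt2\,I_\alpha}{c_0}\sqrt{h(t)} .
\]
Also $\rho(t)/\rho(s)\le Cz(t)/z(s)$, by \eqref{hz}, \eqref{q2} and $2/\alpha>1$. Hence
\[
\int_0^t\frac{\rho(t)}{\rho(s)}Nz(s)^a\,ds\le Cz(t)\int_0^tN\delta^{a-1}ds=o(1)\sqrt{h(t)} .
\]
By the definition of $C_1$, these bounds add up to $|h_x|\le(C_1-1+o(1))\sqrt h$.
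\end{proof}

We now define, in this order,
\begin{equation}\label{c2def}
c_3=\frac1{4C_3},\qquad c_4=\frac{\lambda k_1U_1c_3}8,\qquad
c_2=\frac12\min\Big\{\frac1{4M^2},\frac{\alpha c_4\min\{2U,c_0\}}{32\lambda U^2}\Big\}.
\end{equation}
There is no circularity, since $c_0$, $C_1$ and $C_3$ were given by formulas that do not involve $c_2$.

\begin{Lemma}\label{le9}
We have $h\ge\frac34\delta^2+\frac32c_2x^2$ on $\overline\Omega\times[0,T]$.
\end{Lemma}

\begin{proof}
Let $x=X(t)$. Integrating \eqref{W} between the wall and the particle, we get
\[
\frac d{ds}\Big[\frac\lambda\alpha\big(h(s)-\delta(s)^2\big)+\int_0^{X(s)}\rho u\,dy\Big]=\int_0^{X(s)}\Phi\,dy=:I(s).
\]
By conservation of mass and \eqref{q3}, applied to all particles between the wall and $X$, the integral $\int_0^{X(s)}\rho u\,dy$ changes by $o(1)z(t)^2$ from $s=0$ to $s=t$. By \eqref{h1}, $h(0)-\delta(0)^2\ge X(0)^2/M^2$.

By Lemma \ref{le3}(i) and \eqref{B3}, $|\varphi_{1x}|\le2C_3/\delta$. So $\varphi_1\ge1/2$ on $[0,c_3\delta]$. As $\varphi_1\ge0$ everywhere, \eqref{c4} gives
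\begin{equation}\label{I}
I(s)\ge2c_4\min\{X(s),\delta(s)\}-Nz(s)^aX(s).
\end{equation}
We treat the last term in two cases.

If $\delta(s)\ge z(t)$, then $z(s)\le C\delta(s)$ by \eqref{q2} and \eqref{t1}. The last term in \eqref{I} is then $o(1)\min\{X(s),\delta(s)\}$, and half of the first term absorbs it.

If $\delta(s)<z(t)$, then $t-s\le z(t)/c_0$, and $z(s)\le Cz(t)$ by \eqref{q2}. The last term in \eqref{I} is then at most $N\delta(s)^{a-1}z(t)^2$ in modulus. By \eqref{t2}, its integral over these times is $o(1)z(t)^2$.

We conclude that
\begin{equation}\label{low}
h(t)-\delta(t)^2\ge\frac{X(0)^2}{M^2}+\frac{\alpha c_4}\lambda\int_0^t\min\{X(s),\delta(s)\}\,ds-o(1)z(t)^2 .
\end{equation}
Let $\tau=\min\{t,x/(4U)\}$. For $t-\tau\le s\le t$ we have $z(s)\le Cz(t)$. Hence \eqref{c2} and \eqref{t2} give
\[
X(s)\ge x-2U\tau-Cz(t)\int_0^tN\delta^{a-1}ds'\ge\frac x2-o(1)z(t).
\]
If $\tau=t$, it follows that $X(0)^2\ge x^2/4-o(1)z(t)^2$. If $\tau=x/(4U)$, we use $x/2\ge2U(t-s)$ and $\delta(s)\ge c_0(t-s)$ to obtain
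\[
\int_{t-\tau}^t\min\{X(s),\delta(s)\}\,ds\ge\min\{2U,c_0\}\frac{x^2}{32U^2}-o(1)z(t)^2 .
\]
In both cases \eqref{low} gives $h\ge\delta^2+2c_2x^2-o(1)(\delta+x)^2$, which proves the lemma.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{th1}]
At $t=0$, the inequalities \eqref{B2}--\eqref{B4} hold by \eqref{h1} and \eqref{h3}. When $T=0$ all time integrals vanish, and the proofs of Lemmas \ref{le2}--\ref{le5} do not use \eqref{B1}. So \eqref{c1} shows that \eqref{B1} also holds at $t=0$.

All quantities in \eqref{B1}--\eqref{B4} are continuous. If these inequalities hold on $[0,T]$, they are strict there, by Lemmas \ref{le5}, \ref{le6}, \ref{le8} and \ref{le9}. The required smallness of $\eps$ does not depend on $T$. Hence they hold on $[0,T_*)$, together with all the lemmas. In particular, $T_*\le\eps/c_0$.

Suppose that $\delta$ had a positive limit at $T_*$. Then $\rho$ and $\theta$ would be bounded above and away from zero, and $\rho_x,V,V_x,\bb,\bb_x,\theta_x,\cE$ would be bounded. By \eqref{b2}--\eqref{b4}, $(V,\bb,\theta)$ would be bounded in $H^2$. Moreover, $W$ would solve the transport equation \eqref{W} with a Lipschitz velocity and with $\|\Phi/\rho\|_{H^1}$ bounded by a multiple of $1+\|W_x\|$. By Gronwall's inequality $W$ would be bounded in $H^1$, and so $\rho$ would be bounded in $H^2$. Lemma \ref{loc} would extend the solution beyond $T_*$, a contradiction.

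Thus $\delta(t)\to0$ as $t\uparrow T_*$, and \eqref{c1} gives
\[
c_0(T_*-t)\le\delta(t)\le C(T_*-t).
\]
This proves the bounds on $T_*$. It also proves \eqref{r1}, by \eqref{hz}, and \eqref{r2}, since $u_x(0,t)=-2\delta'/(\alpha\delta)$.

The bounds on $\bb$ and $\theta$ in \eqref{r3} are contained in \eqref{p2}. Where $z\le\sqrt\delta$, \eqref{c2} gives $|V|\le C$. From any other point, follow the particle backward until it meets this region or reaches $t=0$. On the way, $V$ changes by at most $C\int_0^{T_*}\delta^{-1/4}\sqrt\cD\,ds=o(1)$, by \eqref{p1} and \eqref{t2}. This proves \eqref{r3}.

Finally, $|V_t|\le|\dot V|+|uV_x|\le Cx^{-1/2}\sqrt\cD+N/x$. By \eqref{t2}, this is integrable in time for each $x>0$, so $V(x,T_*)$ exists. For small $x$, choose $t$ with $\delta(t)=x^2$. Then \eqref{t2} and \eqref{l5} give
\begin{align*}
|V(x,T_*)-V^\infty(t)|&\le|V(x,T_*)-V(x,t)|+|V(x,t)-V^\infty(t)|\\
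&\le N(t)(x^{1/2}+x+x^a),
\end{align*}
which tends to zero with $x$. By \eqref{l4}, $V^\infty(t)$ converges as $t\uparrow T_*$, and its limit is $U\mathbf i+o(1)$. This gives \eqref{r4}.
\end{proof}

\section{Proof of Theorem \ref{th2}}

We insert an explicit Hartmann layer into the given state. Fix small numbers $U,r>0$ with $2r<\eta$ and $3r<\min\bar\rho^{\alpha/2}$. Let $0<\eps<r/2$ and $z=\eps+x$. The constants in the $O(\cdot)$ terms below do not depend on $\eps$.

Define $n>0$ by $n(n+1)=k_1$, and put
\[
m=\frac{\lambda(n+1)U_1}{|\bb_*|^2},\qquad\beta(x)=m\eps\Big(\frac\eps z\Big)^n .
\]
On $[0,2r]$ we set
\[
\rho=z^{2/\alpha},\qquad\bb=(1-m\eps+\beta)\bb_* ,
\]
and we define $V$ by $V(0)=0$ and
\begin{equation}\label{d1}
z^2\Lambda V_x=\eps U_0\Lambda\ee_0+\Big(|\bb_*|^2\big[(1-m\eps)\beta+\tfrac12\beta^2\big],\,-\beta\bb_*\Big).
\end{equation}
Then $\bb(0)=\bb_*$, $\bb=\bb_*+O(\eps)$, and
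\begin{align}
V_x&=\frac{\eps U_0}{z^2}\ee_0+\frac{|\bb_*|^2\beta}{\lambda z^2}\ee_1+O\Big(\frac{\eps^2}{z^2}\Big),\label{d2}\\
V&=U_0\Big(1-\frac\eps z\Big)\ee_0+U_1\Big(1-\Big(\frac\eps z\Big)^{n+1}\Big)\ee_1+O(\eps).\label{d3}
\end{align}
In particular $Q=O(\eps^2/z^2)$. We define $\theta$ by
\[
(\kappa(\theta)\theta_x)_x=-Q,\qquad\theta(0)=\bar\theta(0),\quad\theta_x(0)=0 .
\]
Since $\int_0^{2r}Q\,dx=O(\eps)$, this solution exists on $[0,2r]$ for small $\eps$, with $\theta_x=O(\eps)$.

We check \eqref{h3} on $[0,2r]$. By \eqref{d1}, the vector $z^2\Lambda V_x-(\frac12|\bb|^2,-\bb)$ is constant. Hence
\[
g_1=-\frac{P_x}{\sqrt\rho},\qquad\mathbf g_2=0,\qquad g_4=-\frac{Pu_x}{\sqrt\rho}.
\]
Both $g_1$ and $g_4$ are $O(z^{1/\alpha-1})$, so they are bounded in $L^2$ because $\alpha<2$. Next, $\nu\bb_{xx}=\nu k_1\beta z^{-2}\bb_*$. Since $A_*\ee_0=0$ and $|\bb_*|^2A_*\ee_1=\lambda\nu k_1\bb_*$, \eqref{d2} gives
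\[
A(\bb)V_x=\nu k_1\beta z^{-2}\bb_*+O(\eps^2/z^2).
\]
Thus $\mathbf g_3=O(1)$.

Let $\chi$ be a smooth cut-off function with $0\le\chi\le1$, $\chi=1$ on $[0,r]$ and $\chi=0$ on $[3r/2,1]$. Define
\[
(\rho_0^{\alpha/2},V_0,\bb_0,\theta_0)=\chi\,(z,V,\bb,\theta)+(1-\chi)(\bar\rho^{\alpha/2},\bar V,\bar\bb,\bar\theta),\qquad\bar V=(\bar u,\bar\w).
\]
These data satisfy \eqref{a6}. On $[r,1]$ they are bounded in $C^2$, uniformly in $\eps$, and $\rho_0^{\alpha/2}\ge r$. Together with \eqref{d3} and the preceding paragraph, this shows that \eqref{h1}--\eqref{h3} hold with a constant $M$ independent of $\eps$. Moreover, $\rho_0\le\max\bar\rho$ and
\[
\|(V_0-\bar V,\bb_0-\bar\bb,\theta_0-\bar\theta)\|_{L^\infty}\le C(U+r)+O(\eps),
\]
where $C$ depends only on the coefficients, on $\bb_*$ and on the given state. We choose $U$ and $r$, and then $\eps$, so that this is less than $\eta/2$. We also require $\eps<\eps_0/2$, where $\eps_0$ is the threshold of Theorem \ref{th1} for $U$ and $2M$.

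Now $\eps$ is fixed. Since $H^2(\Omega)\subset C^1(\overline\Omega)$ and $\rho_0>0$, all data that satisfy \eqref{a6} and are close enough to these in $H^2$ satisfy the hypotheses of Theorem \ref{th1}, with $2M$ in place of $M$. The functions $\rho_0,V_0,\bb_0$ are already smooth. If $\kappa$ is not smooth, we replace $\theta_0$ by an $H^2$-close smooth function that agrees with it on $[2r,1]$ and has zero derivative at $x=0$. Theorem \ref{th2} follows. \qed

\end{document}
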